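\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Rotating bound states of solitons]{Rotating bound states of solitons for the logarithmic Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55; 35C08; 35B10; 35J61}
\keywords{Logarithmic Schr\"{o}dinger equation, gausson, multi-soliton, rotating wave, Newton's law}

\begin{abstract}
We address the question of whether solitons of a translation invariant nonlinear Schr\"{o}dinger equation can orbit one another forever, bound only by their own attraction. We answer it affirmatively for the focusing logarithmic equation in every dimension $d\geq 2$. For every $N\geq 2$ and every small angular velocity we construct an exact solution consisting of $N$ well separated gaussons at the vertices of a uniformly rotating regular polygon. We also construct rotating chains and stars. The moduli of these solutions are periodic in time and are neither stationary nor Gaussian. We find the sharp asymptotic relation between the angular velocity and the distances between the solitons, which plays the role of Kepler's third law.
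\end{abstract}

\maketitle

\section{Introduction}

Solitons of a focusing nonlinear Schr\"{o}dinger equation
\begin{equation}
\ii\partial_t\psi+\Delta\psi+g(|\psi|^2)\psi=0,\qquad x\in\mathbb{R}^d,  \label{nls}
\end{equation}
behave in many respects as particles. A single soliton moves uniformly, and two solitons with equal phases attract each other through their tails. When $d\geq2$ this attraction can be balanced by the centrifugal force, so the particle picture predicts solitons which revolve around their common center. Such rotating clusters have been studied numerically and by reduced models in nonlinear optics, \cite{DK}. The particle picture, however, ignores radiation. An orbiting soliton is permanently accelerated, and an arbitrarily small loss per revolution would destroy the periodic motion. The question is whether the orbits correspond to \emph{exact} solutions of the field equation.

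In the rigorous constructions known to us for $d\geq 2$, the solitons either separate or stay at rest relative to each other. For power nonlinearities there are multi-solitons with distinct velocities, \cite{MM}, solutions in which the relative distances grow logarithmically, \cite{MR}, \cite{Nguyen}, and stationary configurations in which attraction is balanced by repulsion, \cite{MPW}. For the gravitational Hartree equation, Krieger, Martel and Rapha\"{e}l \cite{KMR} constructed pairs of solitons on hyperbolic and parabolic Kepler orbits. Bounded orbits are not covered by their construction.

We consider here the logarithmic nonlinearity $g(s)=\ln s$ of Bialynicki-Birula and Mycielski \cite{BM}, whose solitons are called \emph{gaussons}. The initial value problem was solved in \cite{CH}, and the orbital stability of gaussons was proven in \cite{Caz}, \cite{Ardila}. The equation preserves the class of Gaussian functions, which provides explicit pulsating solutions with a single hump. Ferriere proved that a sum of distant Gaussian solutions remains an approximate solution for a long finite time, \cite{Fer1}, and constructed exact multi-solitons and multi-breathers with pairwise distinct velocities, \cite{Fer2}. The attraction of nearby gaussons is seen in the computations of \cite{BCST}.

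We prove that for this equation the circular orbits are realized by exact solutions. In the simplest case, for every small $\Omega>0$ there is a solution formed for all $t\in\mathbb{R}$ by two gaussons which revolve with the angular velocity $\Omega$ at a fixed distance $D$, and
\begin{equation}
\Omega^2=\frac{4}{\sqrt{\pi}}\,D\,\ee^{-D^2/4}\,(1+o(1))\quad\text{as }\Omega\to0.  \label{kep2}
\end{equation}
The general statements are Theorems \ref{Th:main} and \ref{Th:kepler}. As far as we know, these are the first solutions of the logarithmic equation in which separated solitons move relative to each other and remain bound for all time.

The proof uses two known devices. In the rotating frame the solitons cluster near the maximum of a centrifugal potential, and we locate them by maximizing a reduced functional, as Kang and Wei \cite{KW} did for semiclassical states. To deal with a potential unbounded from below we modify the nonlinearity far from the solitons and then show that the modification is inactive. This is the penalization method of del Pino and Felmer \cite{dPF}, which was applied to logarithmic equations with such potentials by Zhang and Zhang \cite{ZZ}. The main difficulty is that the solitons interact where the field is small, which is exactly where the nonlinearity fails to be Lipschitz. We therefore base the reduction on convexity instead of a contraction argument.

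In the two subsections of this Introduction we write the equation in the rotating frame and recall the properties of gaussons. In Section \ref{S:remote} we describe the Newtonian picture and calculate the action of a system of remote solitons. In Section \ref{S:var} we find a critical point of the penalized action. In Section \ref{S:exact} we remove the penalization and derive the relation between the distances and the angular velocity.

\subsection{Field equation in the rotating frame}

From now on $d\geq2$ and the field equation is
\begin{equation}
\ii\partial_t\psi+\Delta\psi+\psi\ln|\psi|^2=0.  \label{log}
\end{equation}
Let $R_\alpha$ be the rotation by the angle $\alpha$ in the $(x_1,x_2)$-plane. We look for solutions of the form
\begin{equation}
\psi(t,x)=\ee^{-\ii dt}u(R_{-\Omega t}x),\qquad \Omega>0.  \label{rot}
\end{equation}
Setting $A(x)=\frac{\Omega}{2}(-x_2,x_1,0,\ldots,0)$, we obtain for $u$ the equation
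\begin{equation}
E(u):=-\Delta u+2\ii A\cdot\nabla u-(d+\ln|u|^2)u=0,  \label{eq}
\end{equation}
or equivalently
\begin{equation}
-(\nabla-\ii A)^2u-|A|^2u-(d+\ln|u|^2)u=0.  \label{mag}
\end{equation}
It is the Euler equation for the action
\begin{equation}
S(u)=\int\Big[|\nabla u|^2-2A\cdot\Im(\bar u\nabla u)-|u|^2\ln|u|^2+(1-d)|u|^2\Big]\dx .  \label{action}
\end{equation}
Integrals are over $\mathbb{R}^d$ and $\|\cdot\|$ denotes the norm in $L^2$.

The centrifugal potential $-|A|^2$ in (\ref{mag}) is unbounded from below, and this is how radiation appears in the rotating frame. If $u$ decays as a Gaussian, then $-\ln|u|^2$ also grows quadratically, and it dominates $|A|^2$ for small $\Omega$. Thus \emph{the solution creates a trap for its own radiation}. This observation is made rigorous in Lemma \ref{L:decay}.

\subsection{The gausson and its basic properties}

The gausson $Q(x)=\ee^{-|x|^2/2}$ satisfies
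\begin{equation}
-\Delta Q=(d+\ln Q^2)Q,\qquad M:=\|Q\|^2=\pi^{d/2}.  \label{Q}
\end{equation}
For $\Omega=0$ the quadratic part of the action at $Q$ is
\[
\mathfrak{q}(v)=\int\Big[|\nabla v|^2+(|x|^2-d)|v|^2-2(\Re v)^2\Big]\dx .
\]
The operator $-\Delta+|x|^2-d$ has the eigenvalues $0,2,4,\ldots$, and its first two eigenspaces are spanned by $Q$ and by $x_1Q,\ldots,x_dQ$. Consequently
\begin{equation}
\mathfrak{q}(v)\geq2\|v\|^2-4\|\Pi v\|^2,  \label{gap}
\end{equation}
where $\Pi$ is the orthogonal projection, in $L^2$ regarded as a real Hilbert space, onto the real span of $Q,\ \ii Q,\ x_1Q,\ldots,x_dQ$.

\section{Systems of remote solitons\label{S:remote}}

We fix integers $m\geq2$ and $K\geq1$ and put $N=mK$. To a vector of radii $r=(r_1,\ldots,r_K)$ with $0<r_1<\ldots<r_K$ we assign the $N$ centers
\begin{equation}
\{\xi_1,\ldots,\xi_N\}=\{r_kR_{2\pi l/m}e_1:\ 1\leq k\leq K,\ 1\leq l\leq m\},  \label{centers}
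\end{equation}
where $e_1=(1,0,\ldots,0)$. They form a regular polygon if $K=1$, a straight chain if $m=2$, and a star with $m$ arms in general. We use the notation
\[
D=D(r)=\min_{i\neq j}|\xi_i-\xi_j|,\qquad L=\big(8\ln(1/\Omega)\big)^{1/2},
\]
so that $\ee^{-L^2/4}=\Omega^2$. The radii will range over the compact set
\[
\mathcal{R}=\{r:\ D(r)\geq L/2,\ r_K\leq L^2\}.
\]
Everywhere below $\Omega$ is sufficiently small. The positive constants $c$ and $C$ depend only on $d,m,K$, and all estimates are uniform in $r\in\mathcal{R}$.

\subsection{Newtonian picture and the effective potential}

We begin with a heuristic description, which serves only to motivate the definitions. Proposition \ref{P:action} below suggests that gaussons move as particles of mass $1/2$ with the pair potential $-w$, where
\begin{equation}
w(s)=\frac{2}{\sqrt\pi}\,s\,\ee^{-s^2/4}.  \label{w}
\end{equation}
Newton's equations are then $\frac12\ddot\xi_j=\sum_{i\neq j}\nabla_{\xi_j}w(|\xi_i-\xi_j|)$. Their uniformly rotating solutions are the critical points of the \emph{effective potential}
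\begin{equation}
\mathcal{V}=\mathcal{C}+\mathcal{W},\qquad
\mathcal{C}(r)=\frac{\Omega^2}{4}\sum_j|\xi_j|^2,\qquad
\mathcal{W}(r)=\sum_{i<j}w(|\xi_i-\xi_j|).  \label{V}
\end{equation}

Let us establish the properties of $\mathcal{V}$ which we need. We set
\[
\mathcal{V}_*=\min_{\mathcal{R}}\mathcal{V},\qquad
\rho_k=\frac{1}{2\sin(\pi/m)}+k-1,\quad k=1,\ldots,K.
\]
Note that $D(\rho)=1$ and that always $r_k\geq D(r)\rho_k$. Since $\mathcal{W}\geq w(D)$, we have on $\mathcal{R}$
\begin{equation}
\ee^{-D^2/4}\leq C\mathcal{W}/L.  \label{iota}
\end{equation}

\begin{lemma}
\label{L:V}Suppose that $r\in\mathcal{R}$ and $\mathcal{C}(r)+\frac12\mathcal{W}(r)\leq\mathcal{V}_*+\Omega^2$. Then
\begin{equation}
\mathcal{W}(r)\leq C\Omega^2,\qquad D(r)\geq L,\qquad |r_k-L\rho_k|\leq C.  \label{loc}
\end{equation}
In particular, $r$ is an interior point of $\mathcal{R}$.
\end{lemma}

\begin{proof}
Since $\mathcal{W}(L\rho)\leq C\Omega^2L$, we have
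\begin{equation}
\mathcal{C}(r)\leq\mathcal{V}(L\rho)+\Omega^2\leq\mathcal{C}(L\rho)+C\Omega^2L,  \label{Cup}
\end{equation}
and hence $r_K\leq CL$. Let $\lambda=1+16/L^2$. Then $\lambda r\in\mathcal{R}$ and $\mathcal{C}(\lambda r)\leq\mathcal{C}(r)+C\Omega^2$. For $s\geq L/2$ we have $w(\lambda s)\leq\lambda\ee^{-2}w(s)\leq w(s)/4$. Therefore
\[
\mathcal{C}(r)+\tfrac12\mathcal{W}(r)\leq\mathcal{V}(\lambda r)+\Omega^2\leq\mathcal{C}(r)+\tfrac14\mathcal{W}(r)+C\Omega^2,
\]
which gives the first inequality in (\ref{loc}). By (\ref{iota}), $\ee^{-D^2/4}\leq C\Omega^2/L\leq\Omega^2$, that is $D\geq L$. Thus $r_k\geq L\rho_k$ for all $k$, and (\ref{Cup}) yields the last inequality.
\end{proof}

\subsection{Approximate solutions and their action}

Besides the radii we use amplitudes $a\in\mathbb{R}^K$ as parameters, and we set
\[
p=(a,r)\in\mathcal{P}=[1-\Omega,1+\Omega]^K\times\mathcal{R}.
\]
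The $k$-th amplitude is assigned to all $m$ centers of radius $r_k$. We write $a^j$ for the amplitude assigned to $\xi_j$, and $|a-1|^2=\sum_j(a^j-1)^2$. Let
\begin{equation}
Q_j(x)=Q(x-\xi_j),\qquad q_j=a^jQ_j,\qquad P=\sum_jq_j,\qquad U_p=\ee^{\ii\theta}P.  \label{U}
\end{equation}
The phase $\theta$ gives every soliton its orbital velocity. It is defined by
\[
\theta(x)=\sum_j\zeta\Big(\frac{|x-\xi_j|}{L}\Big)A(\xi_j)\cdot(x-\xi_j),
\]
where $\zeta$ is a fixed smooth function, $\zeta(s)=1$ for $s\leq1/8$ and $\zeta(s)=0$ for $s\geq1/4$. The function $u=U_p$ has the symmetries
\begin{equation}
\begin{gathered}
u(R_{2\pi/m}x)=u(x),\qquad u(x_1,-x_2,x_3,\ldots,x_d)=\overline{u(x)},\\
u\text{ is even in each of }x_3,\ldots,x_d .
\end{gathered}  \label{sym}
\end{equation}

\begin{proposition}
\label{P:action}Let $\gamma=1/20$. For $p\in\mathcal{P}$
\begin{gather}
S(U_p)=M\sum_j(a^j)^2\big(1-\ln(a^j)^2\big)-M\mathcal{V}(r)+O\big(\ee^{-D^2/4}+\Omega^{2+\gamma}\big),  \label{SU}\\
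\|E(U_p)\|\leq C\big(|a-1|+\ee^{-D^2/8}+\Omega^{1+\gamma}\big).  \label{EU}
\end{gather}
\end{proposition}

\begin{proof}
By (\ref{Q}), $-\Delta q_j=(d+\ln q_j^2-\ln(a^j)^2)q_j$. Hence
\begin{equation}
E_0:=-\Delta P-(d+\ln P^2)P=-\sum_jq_j\ln(a^j)^2-2\sum_jq_j\ln\frac{P}{q_j}.  \label{E0}
\end{equation}
With $\Theta=|\nabla\theta|^2-2A\cdot\nabla\theta$, substitution of (\ref{U}) into (\ref{action}) and (\ref{eq}) gives
\begin{gather}
S(U_p)=\int\big(P^2+PE_0+\Theta P^2\big)\dx,  \label{S1}\\
\ee^{-\ii\theta}E(U_p)=E_0-2\ii(\nabla\theta-A)\cdot\nabla P-\ii P\Delta\theta+\Theta P.  \label{E1}
\end{gather}

We first consider the interaction terms. If $i\neq j$ and $y=x-\frac12(\xi_i+\xi_j)$, then
\[
Q_iQ_j=\ee^{-|\xi_i-\xi_j|^2/4}\ee^{-|y|^2},\qquad \ln(Q_i/Q_j)=(\xi_i-\xi_j)\cdot y .
\]
Therefore
\begin{equation}
\int Q_iQ_j\dx\leq M\ee^{-D^2/4},\qquad
2\int Q_iQ_j\Big|\ln\frac{Q_i}{Q_j}\Big|\dx=Mw(|\xi_i-\xi_j|).  \label{pair}
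\end{equation}
We use the identity
\begin{align*}
P\sum_jq_j\ln\frac{P}{q_j}={}&\sum_{i<j}q_iq_j\Big|\ln\frac{q_i}{q_j}\Big|\\
&+\sum_jq_j^2\ln\frac{P}{q_j}+2\sum_{i<j}q_iq_j\ln\frac{P}{\max(q_i,q_j)} .
\end{align*}
The last two sums are nonnegative and bounded by $C\sum_{i\neq j}q_iq_j$. Indeed, from $\ln s\leq s-1$ we get $q_j^2\ln(P/q_j)\leq q_j(P-q_j)$, and for $q_i\geq q_j$ also
\[
q_iq_j\ln(P/q_i)\leq q_j(P-q_i)\leq q_j(P-q_j).
\]
Replacing $q_j$ by $Q_j$ in the first sum changes its integral by $O(\Omega\mathcal{W}+\Omega\ee^{-D^2/4})$, which is $O(\ee^{-D^2/4})$ because $\mathcal{W}\leq CL^2\ee^{-D^2/4}$. So (\ref{E0}) and (\ref{pair}) imply
\begin{equation}
\int(P^2+PE_0)\dx=M\sum_j(a^j)^2\big(1-\ln(a^j)^2\big)-M\mathcal{W}+O(\ee^{-D^2/4}).  \label{S2}
\end{equation}
Since $\ln(1+s)\leq\sqrt s$, we also have $q_j\ln(P/q_j)\leq(q_j(P-q_j))^{1/2}$, and consequently
\begin{equation}
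\|E_0\|\leq C\big(|a-1|+\ee^{-D^2/8}\big).  \label{E2}
\end{equation}

Now we turn to the terms containing the phase. Let $s(x)=\min_j|x-\xi_j|$ and $B_j=\{|x-\xi_j|\leq L/8\}$. We have
\[
|\nabla\theta|+|\Delta\theta|\leq C\Omega L^2,\qquad |A|\leq\Omega(L^2+s),\qquad P+|\nabla P|\leq C(1+s)\ee^{-s^2/2}.
\]
Note that $\ee^{-(L/8)^2/2}=\Omega^{1/16}$. Hence the region outside the balls $B_j$, and the terms involving $q_i$ with $i\neq j$ inside $B_j$, contribute $O(\Omega^{2+\gamma})$ to $\int\Theta P^2\dx$. They contribute $O(\Omega^{1+\gamma})$ to the norms of the last three terms in (\ref{E1}). In $B_j$ we have $\nabla\theta=A(\xi_j)$, so that
\begin{gather*}
\Delta\theta=0,\qquad(\nabla\theta-A)\cdot\nabla q_j=-A(x-\xi_j)\cdot\nabla q_j=0,\\
\Theta=-|A(\xi_j)|^2-2A(\xi_j)\cdot A(x-\xi_j)=O(\Omega^2L^4).
\end{gather*}
Together with (\ref{E2}) this proves (\ref{EU}). The term $A(\xi_j)\cdot A(x-\xi_j)$ is odd about $\xi_j$, and therefore
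\[
\int\Theta P^2\dx=-M\sum_j(a^j)^2|A(\xi_j)|^2+O(\Omega^{2+\gamma})=-M\mathcal{C}+O(\Omega^{2+\gamma}).
\]
Adding this to (\ref{S2}) we obtain (\ref{SU}).
\end{proof}

Observe that the interaction energy $\mathcal{W}$ exceeds the square of the term $\ee^{-D^2/8}$ in (\ref{EU}) only by a factor of order $D$. This factor is produced by the logarithm, and it is sufficient for what follows.

\section{Variational problem for the rotating system\label{S:var}}

We modify the nonlinearity in the region $|x|\geq\Omega^{-1/2}$, which is far from all the centers. For $s>0$ let
\[
h(x,s)=\begin{cases}-\ln s-d,&|x|<\Omega^{-1/2},\\ \max(-\ln s,\,|x|^2/4)-d,&|x|\geq\Omega^{-1/2},\end{cases}
\qquad G(x,s)=\int_0^sh(x,s')\,\mathrm{d}s' .
\]
The penalized action is
\begin{equation}
\mathcal{S}(u)=\int\Big[|\nabla u|^2-2A\cdot\Im(\bar u\nabla u)+G(x,|u|^2)\Big]\dx .  \label{pen}
\end{equation}
Let $V(x)=|x|^2/4$ for $|x|\geq\Omega^{-1/2}$ and $V(x)=0$ otherwise. We denote by $\Sigma$ the real Hilbert space of complex valued functions with finite norm
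\[
\|u\|_\Sigma^2=\int\big[|\nabla u|^2+(1+V)|u|^2\big]\dx ,
\]
and by $X$ its subspace of functions satisfying (\ref{sym}). Since $|A|^2\leq\Omega(1+V)$, we have
\begin{equation}
2\Big|\int A\cdot\Im(\bar v\nabla v)\dx\Big|\leq\Omega^{1/2}\|v\|_\Sigma^2.  \label{Asmall}
\end{equation}
For small $\epsilon>0$ the space $\Sigma$ is continuously imbedded in $L^{2-\epsilon}\cap L^{2+\epsilon}$, and
\[
|h(x,|u|^2)u|\leq V|u|+C_\epsilon(|u|^{1-\epsilon}+|u|^{1+\epsilon}).
\]
Hence $\mathcal{S}$ is of class $C^1$ on $\Sigma$. It is invariant under the finite group of isometries of $\Sigma$ whose fixed points are described by (\ref{sym}). Therefore a critical point of $\mathcal{S}$ on $X$ is a critical point on $\Sigma$.

For $|x|\geq\Omega^{-1/2}$ we have $|U_p|^2\leq\ee^{-|x|^2/4}$, so that
\begin{equation}
\mathcal{S}(U_p)=S(U_p),\qquad \mathcal{S}'(U_p)v=2\Re\int E(U_p)\bar v\dx .  \label{same}
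\end{equation}

\subsection{Convexity near a system of solitons}

The changes of the amplitudes and of the radii are measured by the linear map $\pi_r:X\to\mathbb{R}^{2K}$ with the components
\[
\Re\int v\,Q(x-r_ke_1)\dx,\qquad \Re\int v\,(x_1-r_k)Q(x-r_ke_1)\dx,\qquad k=1,\ldots,K.
\]
We put $P_r=\sum_jQ_j$ and $\mathcal{B}_r=\{u\in X:\|u-P_r\|\leq\delta\}$, where $\delta$ is fixed in the next lemma.

\begin{lemma}
\label{L:convex}There exist $\delta,c,C>0$ such that for small $\Omega$, all $r\in\mathcal{R}$ and all $u,\,u+v\in\mathcal{B}_r$
\begin{equation}
\mathcal{S}(u+v)\geq\mathcal{S}(u)+\mathcal{S}'(u)v+c\|v\|_\Sigma^2-C|\pi_rv|^2.  \label{convex}
\end{equation}
\end{lemma}

\begin{proof}
For fixed $x$ and $u,v\in\mathbb{C}$ the function $t\mapsto G(x,|u+tv|^2)$ has an absolutely continuous derivative. Its second derivative equals $2H(x,u+tv)[v]$ almost everywhere, where
\begin{equation}
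H(x,z)[v]=h(x,|z|^2)|v|^2+2\partial_sh(x,|z|^2)(\Re\bar zv)^2\geq\big(h(x,|z|^2)-2\big)|v|^2.  \label{H}
\end{equation}
By the Taylor formula and (\ref{Asmall}) it suffices to prove that for $z\in\mathcal{B}_r$ and $v\in X$
\begin{equation}
\int\big(|\nabla v|^2+H(x,z)[v]\big)\dx\geq c\|v\|_\Sigma^2-C|\pi_rv|^2.  \label{hess}
\end{equation}

We choose a large number $b$, then a small number $\tau$, and then $\delta$, all independent of $\Omega$. Consider first the points where $|z-P_r|\leq\tau$. If $|x-\xi_j|\leq2b$, then $z$ is close to $Q_j\geq\ee^{-2b^2}$, and for small $\tau$ and $\Omega$
\begin{equation}
H(x,z)[v]\geq\big(|x-\xi_j|^2-d-b^{-1}\big)|v|^2-2(\Re v)^2.  \label{Hin}
\end{equation}
If $|x-\xi_j|\geq b$ for all $j$, then $|z|\leq N\ee^{-b^2/2}+\tau$, and (\ref{H}) gives
\begin{equation}
H(x,z)[v]\geq(1+V/2)|v|^2.  \label{Hout}
\end{equation}
For $|x|\geq\Omega^{-1/2}$ the inequality (\ref{Hout}) holds with any $z$. At the remaining points we have $|z-P_r|>\tau$ and $h=-\ln|z|^2-d$. There, by (\ref{H}), the inequalities (\ref{Hin}) and (\ref{Hout}) hold in their respective regions after we add $C_1|z-P_r|^{2/d}|v|^2$ to the left-hand sides, with $C_1=C_1(b,\tau)$. Accordingly we set
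\[
\mathfrak{b}(v)=\int\big(|\nabla v|^2+H(x,z)[v]+C_1|z-P_r|^{2/d}|v|^2\big)\dx ,
\]
and note first that
\begin{equation}
\mathfrak{b}(v)\geq\|\nabla v\|^2-(d+3)\|v\|^2.  \label{b1}
\end{equation}

Take a partition of unity $\sum_{j=0}^N\chi_j^2=1$ with $|\nabla\chi_j|\leq C/b$, such that for $j\geq1$ the function $\chi_j$ equals one for $|x-\xi_j|\leq b$ and vanishes for $|x-\xi_j|\geq2b$. Then
\[
\mathfrak{b}(v)\geq\sum_{j=0}^N\mathfrak{b}(\chi_jv)-Cb^{-2}\|v\|^2 .
\]
We estimate the term with $j=0$ by (\ref{Hout}). For $j\geq1$ we use (\ref{Hin}) and (\ref{gap}), which give
\[
\mathfrak{b}(\chi_jv)\geq\|\chi_jv\|^2-4\|\Pi_j(\chi_jv)\|^2,
\]
where $\Pi_j$ is the projection $\Pi$ translated to $\xi_j$. The decay of $Q$ implies
\[
\|\Pi_j(\chi_jv)\|\leq\|\Pi_jv\|+C\ee^{-b^2/4}\|v\|.
\]
If $\xi_j=r_ke_1$, then by (\ref{sym}) $v$ is orthogonal to $\ii Q_j$ and to $x_2Q_j,\ldots,x_dQ_j$. Hence $\|\Pi_jv\|\leq C|\pi_rv|$. By the rotational symmetry the same is true for all $j\geq1$. Thus for large $b$
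\begin{equation}
\mathfrak{b}(v)\geq\frac12\int(1+V)|v|^2\dx-C|\pi_rv|^2.  \label{b2}
\end{equation}
Adding a small multiple of (\ref{b1}) to (\ref{b2}) we get $\mathfrak{b}(v)\geq2c\|v\|_\Sigma^2-C|\pi_rv|^2$. Finally, by the H\"{o}lder and Sobolev inequalities,
\[
\int|z-P_r|^{2/d}|v|^2\dx\leq\delta^{2/d}\|v\|^2_{L^{2d/(d-1)}}\leq C\delta^{2/d}\|v\|_\Sigma^2,
\]
and (\ref{hess}) follows if $\delta$ is small.
\end{proof}

\subsection{Reduction to the amplitudes and the radii}

For $p=(a,r)\in\mathcal{P}$ we define the reduced action
\begin{equation}
f(p)=\inf\{\mathcal{S}(u):\ u\in\mathcal{B}_r,\ \pi_r(u-U_p)=0\}.  \label{f}
\end{equation}
The map $p\mapsto U_p\in X$ is of class $C^1$. The phase $\theta$ and its derivatives with respect to $r$ are $O(\Omega L^3)$, so $\|U_p-P_r\|=o(1)$ as $\Omega\to0$. For the same reason, and because $\int x_1^2Q^2\dx=M/2$, the $2K\times2K$ matrix $J_p=\pi_r\,\partial U_p/\partial p$ satisfies
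\begin{equation}
J_p=\operatorname{diag}(M,\ldots,M,M/2,\ldots,M/2)+o(1).  \label{J}
\end{equation}

\begin{lemma}
\label{L:red}The infimum in (\ref{f}) is attained at a function $u_p=U_p+v_p$, and
\begin{equation}
\|v_p\|_\Sigma\leq C\|E(U_p)\|,\qquad S(U_p)-C\|E(U_p)\|^2\leq f(p)\leq S(U_p).  \label{fest}
\end{equation}
The function $f$ attains its maximum on $\mathcal{P}$. If this happens at an interior point $p$, then $u_p$ is a critical point of $\mathcal{S}$.
\end{lemma}

\begin{proof}
The function $U_p$ is admissible in (\ref{f}). If $U_p+v$ is admissible, then by (\ref{convex}) and (\ref{same})
\[
\mathcal{S}(U_p+v)\geq S(U_p)-2\|E(U_p)\|\,\|v\|+c\|v\|_\Sigma^2 .
\]
For admissible $u$ and $u'$, the inequality (\ref{convex}) applied at their midpoint gives
\[
\mathcal{S}(u)+\mathcal{S}(u')\geq2f(p)+\tfrac c2\|u-u'\|_\Sigma^2 .
\]
Hence a minimizing sequence converges in $X$ to a minimizer $u_p$, and (\ref{fest}) holds. By (\ref{EU}), $\|v_p\|_\Sigma=o(1)$ uniformly on $\mathcal{P}$, and in particular $\|u_p-P_r\|\leq\delta/2$. Consequently there is a Lagrange multiplier $\mu\in\mathbb{R}^{2K}$ such that
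\begin{equation}
\mathcal{S}'(u_p)v=\mu\cdot\pi_rv\quad\text{for all }v\in X.  \label{mu}
\end{equation}

Let $p'=(a',r')\to p$. Then $\pi_{r'}v_p\to0$. By (\ref{J}) there are linear combinations $z'\to0$ of the components of $\partial U_p/\partial p$ with $\pi_{r'}z'=\pi_{r'}v_p$. The functions $U_{p'}+v_p-z'$ are admissible for $p'$ and converge to $u_p$. Thus $f$ is upper semicontinuous and attains its maximum.

Suppose that $p$ is an interior maximum point and $\mu\neq0$. We take $p'=p+tJ_p^{-1}\mu$ with small $t>0$. Since $\pi_rv_p=\pi_{r'}v_{p'}=0$, we have
\[
\pi_r(u_{p'}-u_p)=\pi_r(U_{p'}-U_p)+(\pi_r-\pi_{r'})v_{p'} .
\]
The first term equals $t\mu+o(t)$ as $t\to0$. The norm of the second one does not exceed $Ct|\mu|\,\|v_{p'}\|\leq t|\mu|/2$. For small $t$ we have $u_{p'}\in\mathcal{B}_r$, so (\ref{convex}) and (\ref{mu}) give
\[
f(p')\geq f(p)+\mu\cdot\pi_r(u_{p'}-u_p)-C|\pi_r(u_{p'}-u_p)|^2\geq f(p)+\tfrac12t|\mu|^2+o(t).
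\]
This contradicts the maximality. Hence $\mu=0$.
\end{proof}

\begin{proposition}
\label{P:crit}For small $\Omega$ the functional $\mathcal{S}$ has a critical point $u=U_p+v_p\in X$ such that $r$ satisfies (\ref{loc}) and
\begin{equation}
\mathcal{V}(r)\leq\mathcal{V}_*+C\Omega^2/L,\qquad |a-1|+\|v_p\|_\Sigma\leq C\Omega L^{-1/2}.  \label{final}
\end{equation}
\end{proposition}

\begin{proof}
Let $r_*$ minimize $\mathcal{V}$ on $\mathcal{R}$. By Lemma \ref{L:V} and (\ref{iota}), $\ee^{-D(r_*)^2/4}\leq C\Omega^2/L$. Taking all the amplitudes equal to one, we obtain from (\ref{fest}) and Proposition \ref{P:action}
\[
\max_{\mathcal{P}}f\geq M(N-\mathcal{V}_*)-C\Omega^2/L .
\]
Let $p=(a,r)$ be a maximum point of $f$. For $s$ near one, $s^2(1-\ln s^2)\leq1-(s-1)^2$. Hence (\ref{fest}), (\ref{SU}) and (\ref{iota}) give
\[
f(p)\leq M\big(N-|a-1|^2-\mathcal{V}(r)\big)+C\big(\mathcal{W}(r)+\Omega^2\big)/L .
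\]
Comparing the two bounds we find that
\begin{equation}
|a-1|^2+\mathcal{V}(r)\leq\mathcal{V}_*+C\big(\mathcal{W}(r)+\Omega^2\big)/L.  \label{comp}
\end{equation}
For large $L$ this implies the hypothesis of Lemma \ref{L:V}. Therefore (\ref{loc}) holds, and the right-hand side of (\ref{comp}) is at most $\mathcal{V}_*+C\Omega^2/L$. Since $\mathcal{V}(r)\geq\mathcal{V}_*$, we obtain the bounds for $\mathcal{V}(r)$ and $|a-1|$ in (\ref{final}). The bound for $v_p$ follows from (\ref{fest}), (\ref{EU}) and (\ref{iota}). In particular $|a-1|<\Omega$, so $p$ is an interior point of $\mathcal{P}$ and Lemma \ref{L:red} applies.
\end{proof}

\section{Exact rotating solutions\label{S:exact}}

We show now that the penalization is not active at the critical point found above.

\begin{lemma}
\label{L:decay}Let $u$ be as in Proposition \ref{P:crit} and $R=r_K+L$. Then for small $\Omega$
\begin{equation}
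|u(x)|\leq\ee^{-(|x|-R)^2/4}\quad\text{for }|x|\geq R,  \label{decay}
\end{equation}
and $u$ is a solution of (\ref{eq}).
\end{lemma}

\begin{proof}
The Euler equation for $\mathcal{S}$ reads
\[
-(\nabla-\ii A)^2u+\big(h(x,|u|^2)-|A|^2\big)u=0 .
\]
Kato's inequality $\Delta|u|\geq\Re\big(\frac{\bar u}{|u|}(\nabla-\ii A)^2u\big)$, see \cite[Theorem X.33]{RS}, shows that in the weak sense
\begin{equation}
-\Delta|u|+F(x,|u|)\leq0,\qquad F(x,s)=\big(h(x,s^2)-|A|^2\big)s.  \label{kato}
\end{equation}
We have $F\geq0$ for $|x|\geq\Omega^{-1/2}$, and $F\geq-(\ln s^2+d+1)s$ elsewhere. Hence
\[
-\Delta|u|\leq C|u|^{2/d}|u| ,
\]
where the coefficient $|u|^{2/d}$ is bounded in $L^d$ uniformly in $\Omega$. The local boundedness estimate for subsolutions, \cite[Theorem 4.1]{HL}, gives $|u(x)|\leq C\|u\|_{L^2(\{|y-x|<1\})}$. By (\ref{final}) it follows that for small $\Omega$
\[
|u(x)|\leq\eta:=\ee^{-d-1}\quad\text{for }|x|\geq R .
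\]

On $(0,\eta]$ the function $F(x,\cdot)$ is increasing. Indeed, there $h\geq\max(d+2,V-d)$ and $\partial_sF\geq h-2-|A|^2>0$. We compare $|u|$ with the function $Y=\eta\,\ee^{-\sigma^2/4}$, where $\sigma=|x|-R\geq0$. We have
\[
\Delta Y\leq\frac{\sigma^2}{4}Y,\qquad h(x,Y^2)\geq\frac{\sigma^2}{2}+d+2,\qquad |A|^2\leq\frac{\Omega^2}{2}(\sigma^2+R^2).
\]
Since $R\leq CL$, these inequalities give $-\Delta Y+F(x,Y)\geq0$ for $|x|>R$. We subtract this from (\ref{kato}) and test with $(|u|-Y)_+$, which vanishes on $|x|=R$. The monotonicity of $F$ yields $|u|\leq Y$, and (\ref{decay}) follows.

If $|x|\geq\Omega^{-1/2}$, then (\ref{decay}) implies $|u|^2\leq\ee^{-|x|^2/4}$. Thus $h(x,|u|^2)u=-(d+\ln|u|^2)u$ everywhere, and $u$ solves (\ref{eq}).
\end{proof}

We arrive at the main result.

\begin{theorem}
\label{Th:main}Let $d\geq2$, $m\geq2$, $K\geq1$ and $N=mK$. There exist $\Omega_0>0$ and $C$ such that for every $\Omega\in(0,\Omega_0)$ the equation (\ref{log}) has a classical solution $\psi\in C(\mathbb{R};H^2)$ of the form (\ref{rot}), whose profile $u$ satisfies (\ref{sym}) and (\ref{decay}). For all $t\in\mathbb{R}$
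\begin{equation}
\Big\|\psi(t,x)-\ee^{-\ii dt}\sum_{j=1}^N\ee^{\ii\dot\xi_j(t)\cdot x/2}\,\ee^{-|x-\xi_j(t)|^2/2}\Big\|_{H^1}\leq C\Omega L^{-1/2}.  \label{main}
\end{equation}
Here $L=(8\ln(1/\Omega))^{1/2}$ and $\xi_j(t)=R_{\Omega t}\xi_j$, and the centers $\xi_j$ are given by (\ref{centers}) with radii satisfying $|r_k-L\rho_k|\leq C$.
\end{theorem}

\begin{proof}
We take $u$ from Proposition \ref{P:crit}. By Lemma \ref{L:decay} it is a bounded solution of (\ref{eq}). The function $z\mapsto z\ln|z|^2$ is locally H\"{o}lder continuous. Interior elliptic estimates and (\ref{decay}) therefore show that $u\in C^2$ and that $u$, $\nabla u$ and $\Delta u$ decay faster than any power. Hence (\ref{rot}) is a classical solution of (\ref{log}) which belongs to $C(\mathbb{R};H^2)$.

In the ball $|x-\xi_j|\leq L/8$ we have $\theta(x)=A(\xi_j)\cdot x=\dot\xi_j(0)\cdot x/2$. The tail estimates used in the proof of Proposition \ref{P:action} give
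\[
\Big\|U_p-\sum_j\ee^{\ii A(\xi_j)\cdot x}Q_j\Big\|_{H^1}\leq C\big(|a-1|+\Omega^{1+\gamma}\big).
\]
Together with (\ref{final}) this proves (\ref{main}) at $t=0$. The left-hand side of (\ref{main}) does not depend on $t$. The bound for the radii is contained in (\ref{loc}).
\end{proof}

The distances between neighboring solitons are
\[
D_1=2r_1\sin(\pi/m),\qquad D_k=r_k-r_{k-1},\quad 2\leq k\leq K.
\]
The next theorem determines them with an error $o(1/L)$.

\begin{theorem}
\label{Th:kepler}For the solutions constructed above, as $\Omega\to0$,
\begin{equation}
\frac{2}{\sqrt\pi}\,D_k\,\ee^{-D_k^2/4}=\kappa_k\,\Omega^2\,(\rho_k+\ldots+\rho_K)\,(1+o(1)),\qquad k=1,\ldots,K,  \label{kepler}
\end{equation}
where $\kappa_1=\rho_1$ if $m\geq3$, and $\kappa_k=1$ in all other cases.
\end{theorem}

\begin{proof}
By (\ref{loc}), $D_k=L+O(1)$, and $y_k=w(D_k)/\Omega^2$ is bounded. Let $n_k$ be the number of neighboring pairs of the $k$-th kind. Thus $n_k=m$, except that $n_1=1$ when $m=2$. Every other pair of centers is at a distance at least $(1+c)L$ and contributes $o(\Omega^2)$ to $\mathcal{W}$.

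Fix $k$ and $t\in\mathbb{R}$. Let $r'\in\mathcal{R}$ be obtained from $r$ by replacing $D_k^2$ with $D_k^2+4t$ and keeping the other $D_l$ unchanged. Then $w(D_k)$ is multiplied by $\ee^{-t}+o(1)$. The radii $r_k,\ldots,r_K$ increase by $(2t\nu_k+o(1))/L$, where $\nu_1=\rho_1$ and $\nu_k=1$ for $k\geq2$. Consequently
\[
\Omega^{-2}\big(\mathcal{V}(r')-\mathcal{V}(r)\big)=m\nu_k(\rho_k+\ldots+\rho_K)\,t+n_ky_k(\ee^{-t}-1)+o(1).
\]
By (\ref{final}) the left-hand side is at least $-C/L$. So every limit point $y$ of $y_k$ satisfies
\[
m\nu_k(\rho_k+\ldots+\rho_K)\,t+n_ky(\ee^{-t}-1)\geq0\quad\text{for all }t\in\mathbb{R}.
\]
This function of $t$ vanishes at $t=0$, hence so does its derivative. Since $m\nu_k/n_k=\kappa_k$, we obtain (\ref{kepler}).
\end{proof}

\begin{remark}
For $m=2$ and $K=1$ the relation (\ref{kepler}) is (\ref{kep2}). For a polygon with $m\geq3$ vertices and side $D$ it takes the form
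\[
\Omega^2=\frac{8}{\sqrt\pi}\sin^2(\pi/m)\,D\,\ee^{-D^2/4}(1+o(1)).
\]
To the leading order these are the conditions for circular motion in Newton's equations with the potential (\ref{w}). For these orbits the particle description is therefore valid uniformly on the whole time axis.
\end{remark}

\begin{remark}
The orbit $\{\psi(t)\}$ is precompact in $H^1$, so the solution does not split into parts which move apart. Its modulus is periodic in time. By (\ref{main}) the modulus is not stationary and stays at a positive distance from all Gaussian functions. A description of the large time dynamics of (\ref{log}) for $d\geq2$ must therefore include coherent structures other than Gaussian solutions and uniformly moving standing waves. They occur at every mass, since $\lambda\ee^{\ii t\ln\lambda^2}\psi$ solves (\ref{log}) for each $\lambda>0$.
\end{remark}

\begin{remark}
A product of solutions of (\ref{log}) in separate groups of variables is again a solution, \cite{BM}. Products of $n$ planar solutions from Theorem \ref{Th:main} with rationally independent angular velocities give bound systems of gaussons in $\mathbb{R}^{2n}$ whose motion is quasiperiodic with $n$ frequencies.
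\end{remark}

\begin{remark}
We make no assertion about the stability of these solutions. The argument also does not extend to power nonlinearities or to the Hartree equation. For them the self-induced potential vanishes at infinity and cannot compensate the centrifugal one, so Lemma \ref{L:decay} has no analogue.
\end{remark}

\end{document}
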